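\documentclass[oneside,11pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[]{Determination of the collision kernel and the intermolecular potential from transport coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the shear viscosity of a dilute gas and its higher-order corrections, known on an interval of temperatures, determine the collision kernel of the Boltzmann equation. No angular cutoff, smoothness, monotonicity or product structure is assumed, and no finite order of the gradient expansion suffices. The equilibrium density correlations also determine the kernel. We further prove that the kernel determines every $C^2$ potential with a repulsive core of order $r^{-p}$, $p>2$, and an integrable power decay, whatever wells and barriers it has. In particular, the transport coefficients determine potentials of Lennard-Jones type.
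\end{abstract}

\section{Introduction}

We ask whether the law by which molecules collide can be recovered from the macroscopic behavior of a gas. Let the distribution $F(t,x,v)$ of identical particles of unit mass in $\R^3$, under an external force $\mathbf a$, solve the Boltzmann equation
\begin{equation}\label{boltz}
\p_tF+v\cdot\nabla_xF+\mathbf a\cdot\nabla_vF
=\int_{\R^3}\int_{(0,\pi/2]}\int_0^{2\pi}(F'F_*'-FF_*)\,\frac{d\varphi}{2\pi}\,B(g,d\theta)\,dv_* .
\end{equation}
Here $g=|v-v_*|$, and $F_*,F',F_*'$ are the values of $F$ at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac g2\,\omega',\qquad v_*'=\frac{v+v_*}2-\frac g2\,\omega'.
\]
The unit vector $\omega'$ has polar angle $\theta$ and azimuth $\varphi$ with respect to $v-v_*$. The \emph{collision kernel} $B$ is a measurable family of nonnegative measures on $(0,\pi/2]$, and kernels that agree for almost every $g$ are identified. Replacing $\theta$ by $\pi-\theta$ only exchanges $v'$ and $v_*'$, so the restriction to $\theta\le\pi/2$ loses nothing.

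We call $B$ \emph{admissible} if, for some $C>0$ and $\beta\in(0,1)$,
\begin{equation}\label{adm}
\Lambda(g):=\int\sin^2\theta\,B(g,d\theta)\le C(g^{-3+\beta}+g^{2-\beta}).
\end{equation}
We call it \emph{hard} if in addition $\Lambda(g)\ge c>0$ for all large $g$. Hard spheres are hard in this sense. The non-cutoff kernels $g^{\gamma}\theta^{-1-2s}d\theta$, $0<s<1$, are admissible for $-3<\gamma<2$ and hard for $0\le\gamma<2$.

Let $M=(2\pi T)^{-3/2}e^{-|v|^2/2T}$ be the Maxwellian at temperature $T$, and let $\la\cdot,\cdot\ra$ be the inner product of $L^2(M\,dv)$. Apply a weak shear force $\mathbf a=(0,a(t,x_1),0)$ and write $F=M(1+\phi)$. The linearized equation is
\begin{equation}\label{lin}
\p_t\phi+v_1\p_{x_1}\phi+L\phi=a\,v_2/T,
\end{equation}
where $L\ge0$ is the linearized collision operator, constructed in Section~\ref{sec:prelim}. The gradient expansion expresses the shear stress $\sigma_{12}=\la\phi,v_1v_2\ra$ through the flow velocity $u=\la\phi,v_2\ra$:
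\begin{equation}\label{const}
\sigma_{12}\sim-\sum_{j,l\ge0}\eta_{jl}(T)\,\p_t^j\p_{x_1}^{2l+1}u .
\end{equation}
The \emph{transport coefficients} $\eta_{jl}(T)$ are defined for every hard kernel by \eqref{etadef} below. The first one,
\[
\eta_{00}=T^{-1}\la L^{-1}(v_1v_2),v_1v_2\ra,
\]
is the Navier--Stokes viscosity. The coefficient $\eta_{10}$ is of Burnett order, $\eta_{20}$ and $\eta_{01}$ are of super-Burnett order, and so on. The inverse problem is to recover $B$, and the force between two molecules, from these numbers.

This problem is as old as the equation. Maxwell \cite{Max} was led to his inverse fifth power force by the temperature dependence of viscosity, and Lennard-Jones \cite{LJ} fitted his family of forces to viscosity data. Numerical inversion of transport data later became a standard source of pair potentials \cite{GMS}. The sensitivity of such data to the potential has been examined numerically \cite{Kle,MWRE}, and kernel parameters are fitted to macroscopic fields in \cite{Tong}. We know of no uniqueness theorem for general kernels or potentials from transport coefficients.

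The existing uniqueness theory uses data that resolve the velocity variable. Lai, Uhlmann and Yang \cite{LUY} recover a kernel with bounded collision rate from the incoming-to-outgoing map, under a monotonicity condition. Li and Ouyang \cite{LO} recover cutoff hard potential kernels from the albedo operator near equilibrium. Lai and Yan \cite{LY}, whose paper is our starting point, prove logarithmic stability for a time-dependent factor $\Phi(t,x,|v|)$ when the rest of the kernel is known. Lin and Liu \cite{LL} recover position-dependent reactive kernels with bounded rates from fast beams and velocity filters. All these works assume an angular cutoff, which excludes every intermolecular potential of infinite range.

\subsection{Main results}
Throughout, $\mathcal T\subset(0,\infty)$ is a set of temperatures with an accumulation point in $(0,\infty)$, for instance an arbitrarily short interval.

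\begin{thm}\label{thm:coef}
If two hard kernels have the same coefficients $\eta_{jl}(T)$ for all $j,l\ge0$ and $T\in\mathcal T$, then they are equal.

On the other hand, for each $N$ there are two different smooth hard kernels with the same $\eta_{jl}(T)$ for all $l\le N$, $j\ge0$ and $T>0$.
\end{thm}

For kernels that need not be hard we use the response functions
\begin{equation}\label{resp}
\mathcal C_e(k,z,T)=\la(z+L+ikv_1)^{-1}e,e\ra,\qquad k\in\R,\quad\Re z>0,
\end{equation}
with $e=v_2/\sqrt T$ or $e=1$. In the first case, $\mathcal C_e$ is the amplitude of $u$ for the force $a=e^{zt+ikx_1}$. In the second, it is the Laplace transform of the equilibrium density correlation. This quantity is measured by light scattering and requires no source \cite{BY}.

\begin{thm}\label{thm:resp}
Fix $e=1$ or $e=v_2/\sqrt T$. Suppose that two admissible kernels have the same $\mathcal C_e(k,z,T)$ for all $k$ in a sequence of nonzero numbers tending to $0$, all $z$ in an open interval of $(0,\infty)$, and all $T\in\mathcal T$. Then they are equal.
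\end{thm}

We turn to the potential. Let $\mathcal V$ be the class of $V\in C^2((0,\infty))$ for which there are $c>0$, $p>2$ and $q>1$ such that, for $j=0,1,2$,
\begin{equation}\label{class}
\p_r^j(V-cr^{-p})=o(r^{-p-j})\quad(r\to0),\qquad \p_r^jV=O(r^{-q-j})\quad(r\to\infty).
\end{equation}
Nothing else is assumed about the shape of $V$. At energy $E=g^2/4$ and impact parameter $b$, the deflection angle is
\begin{equation}\label{chi}
\chi=\pi-2\int_{r_0}^\infty\frac{b\,dr}{r^2\sqrt{1-V(r)/E-b^2/r^2}},
\end{equation}
where $r_0$ is the largest zero of the radicand. By Sard's theorem the integral is finite for almost every $b$. The kernel $B_V(g,\cdot)$ is the image of $2\pi g\,b\,db$ under $b\mapsto\arcsin|\sin\chi|$, restricted to $(0,\pi/2]$.

\begin{thm}\label{thm:pot}
For $V\in\mathcal V$ the kernel $B_V$ is admissible, and it is hard if $p\ge4$. If $V_1,V_2\in\mathcal V$ and $B_{V_1}(g,\cdot)=B_{V_2}(g,\cdot)$ along a sequence $g\to\infty$, then $V_1=V_2$.
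\end{thm}

The constants $c,p,q$ need not be known. Combining the three theorems gives the following.

\begin{cor}
Among potentials in $\mathcal V$ with $p\ge4$, the coefficients $\eta_{jl}(T)$, $T\in\mathcal T$, determine $V$. Among all potentials in $\mathcal V$, the data of Theorem~\ref{thm:resp} determine $V$.
\end{cor}

The first class contains the Lennard-Jones potential and all its compactly supported $C^2$ perturbations. The classical inversions of Firsov \cite{Fir} and of Keller, Kay and Shmoys \cite{KKS} need a monotone deflection function in order to read it off the cross section; see the survey \cite{Buck}. Novikov's high-energy method \cite{Nov} starts from the scattering map of individual trajectories. Neither applies to Theorem~\ref{thm:pot}: $B_V$ adds up the contributions of all impact parameters with the same angle, and it does not distinguish $\chi$ from $\pi-\chi$.

Our kernels are independent of $(t,x)$, so the results do not contain those of \cite{LY,LL}. All our data are defined by the linearized equation, and we prove no stability estimate. The law \eqref{const} describes a gas under an arbitrary shear force, so its time derivatives have not been eliminated. We do not decide whether the force-free expansion determines $B$, or whether $\eta_{00}$ alone determines $V$.

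The proof of Theorem~\ref{thm:coef} continues the expansion \eqref{const} analytically from zero to infinite frequency, where it becomes linear in $B$ and triangular in the Legendre moments of $B$. Memory functions and their high-frequency sum rules are classical tools \cite{BY}, as are the Legendre moments \cite{CC}. The analytic difficulty is to justify this procedure under \eqref{adm} alone. For Theorem~\ref{thm:pot}, small-angle scattering shows that $V_1-V_2$ is analytic at the origin. A blow-up at the core then produces a periodic function of the angle, which we rule out by continuing the core to an attractive one.

Section~\ref{sec:prelim} treats the forward problem. Section~\ref{sec:id} defines the transport coefficients and derives an integral identity. We recover the kernel in Section~\ref{sec:ker} and the potential in Section~\ref{sec:pot}.

\section{Preliminaries}\label{sec:prelim}

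\subsection{Notations}
We write $\|\cdot\|$ for the norm of $L^2(M\,dv)$ and $\la v\ra=(1+|v|^2)^{1/2}$. The space $\HH_N$ has the norm $\|\phi\|_N=\|\la v\ra^N\phi\|$, and $\HH_\infty=\bigcap_N\HH_N$. Let $X$ denote multiplication by $v_1$. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the collision invariants $1,v_1,v_2,v_3,|v|^2$.

The measure
\[
d\mu=MM_*\,\frac{d\varphi}{2\pi}\,B(g,d\theta)\,dv\,dv_*
\]
is invariant under exchanging the two particles, and under exchanging the primed and unprimed velocities. With $\Delta\phi=\phi'+\phi_*'-\phi-\phi_*$, put
\[
\E(\phi,\psi)=\frac14\int\Delta\phi\,\overline{\Delta\psi}\,d\mu=D(\phi,\psi)+K(\phi,\psi),
\]
where
\[
D(\phi,\psi)=\frac12\int(\phi'-\phi)\overline{(\psi'-\psi)}\,d\mu,\qquad
K(\phi,\psi)=\frac12\int(\phi'-\phi)\overline{(\psi_*'-\psi_*)}\,d\mu .
\]
These forms are defined on $\mathcal D=\{\phi\in\HH_0:D(\phi,\phi)<\infty\}$. Since $|v-v'|=g\sin(\theta/2)$, the space $\mathcal D$ contains the polynomials. The form $D$ is closed by Fatou's lemma.

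In this section $B$ is admissible and $T=1$. Other temperatures are reached by replacing $B(g,\cdot)$ with $B(\sqrt Tg,\cdot)$.

\subsection{Forward problems}
We begin with an $L^2$ variant of the cancellation lemma of Alexandre, Desvillettes, Villani and Wennberg \cite{ADVW}. It needs no regularity of $B$ in $g$.

\begin{lemma}\label{lem:K}
For $\phi,\psi\in\mathcal D$ we have $|K(\phi,\psi)|\le C\|e^{-|v|^2/36}\phi\|\,\|e^{-|v|^2/36}\psi\|$.
\end{lemma}

\begin{proof}
We may take $\phi,\psi$ real. By dominated convergence we may also restrict $B$ to $\theta>1/n$, provided that $C$ does not depend on $n$. Put
\[
y=v-v_*',\qquad h=v-v',\qquad Z=(v+v_*')/2 .
\]
Then $y\perp h$, $|y|=g\cos(\theta/2)$, $|h|=g\sin(\theta/2)$ and $(v+v_*)/2=Z-h/2$. Let $\tilde\phi=e^{-5|v|^2/18}\phi$ and $\tilde\psi=e^{-5|v|^2/18}\psi$. Their norms in $L^2(dv)$ are constant multiples of the norms in the statement. Completing a square gives
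\[
\phi\,\psi_*'\,MM_*=(2\pi)^{-3}\,\tilde\phi(Z+\tfrac y2)\,\tilde\psi(Z-\tfrac y2)\,e^{-\frac49|Z-\frac98h|^2}\,W(g,\theta),
\]
where $W=\exp(\frac{25}{144}|h|^2-\frac19g^2)$. As $|h|^2\le g^2/2$, we have $W\le e^{-g^2/50}$.

Let $J(g,\theta)$ be the integral of this expression in $Z$, averaged over all rotations of the pair $(y,h)$. The same formula at $\theta=0$ represents $\phi\psi_*MM_*$. By the Cauchy--Schwarz inequality in $Z$, the functions $\phi\psi_*$ and $\phi\psi_*'$ are integrable for the restricted kernel. The symmetries of $\mu$ therefore give
\[
K(\phi,\psi)=\int\phi(\psi_*-\psi_*')\,d\mu=4\pi\int_0^\infty\!\!\int\big(J(g,0)-J(g,\theta)\big)B(g,d\theta)\,g^2dg .
\]
Writing the Gaussian in $Z$ as a Fourier integral and using Plancherel's theorem, we get
\[
J(g,\theta)=C\iint e^{-9|\zeta|^2/16}\,m_\theta(\xi,\zeta)\,
\widehat{\tilde\phi}(\xi-\tfrac\zeta2)\,\widehat{\tilde\psi}(-\xi-\tfrac\zeta2)\,d\xi\,d\zeta ,
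\]
where $m_\theta$ is $W$ times the rotational average of $e^{i\xi\cdot y-\frac98i\zeta\cdot h}$. The pairs $(y,h)$ and $(y,-h)$ differ by a rotation, so
\[
m_\theta=W\big(\operatorname{sinc}(|\xi|g\cos(\theta/2))+O(|\zeta|^2g^2\theta^2)\big),\qquad \operatorname{sinc}t=\frac{\sin t}t .
\]
The function $t\operatorname{sinc}'t=\cos t-\operatorname{sinc}t$ is bounded. Hence, uniformly in $\xi$,
\[
|m_\theta-m_0|\le C\theta^2(1+|\zeta|^2)e^{-g^2/100}.
\]
The Cauchy--Schwarz inequality in $\xi$ finishes the proof, because $\int g^2\Lambda(g)e^{-g^2/100}dg<\infty$.
\end{proof}

Thus $\E$ is a closed nonnegative form on $\mathcal D$. We let $L$ be the associated self-adjoint operator. It commutes with orthogonal transformations of $v$ and annihilates the collision invariants.

Let $P_l$ be the Legendre polynomials, and set
\[
\lambda_l(g)=\int(1-P_l(\cos\theta))\,B(g,d\theta),\qquad l=2,4,6,\dots
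\]
To a function $\phi$ we associate $\Phi(G,g,\omega)=\phi(G+g\omega/2)+\phi(G-g\omega/2)$, which is even in $\omega\in\mathbb S^2$. Let $\Phi_l$ be its component in the spherical harmonics of degree $l$, and define $\Psi_l$ from $\psi$ in the same way. At any temperature, the Funk--Hecke formula gives
\begin{equation}\label{FH}
\E(\phi,\psi)=\frac{1}{2(2\pi T)^3}\sum_{l=2,4,\dots}\iint\lambda_l(g)\,(\Phi_l,\Psi_l)_{L^2(\mathbb S^2)}\,e^{-|G|^2/T-g^2/4T}g^2\,dG\,dg .
\end{equation}

\begin{lemma}\label{lem:gap}
Polynomials belong to the domain of $L$. If $B$ is hard, there is $\lambda_*>0$ such that
\begin{equation}\label{gap}
\E(\phi,\phi)\ge\lambda_*\|\Pi\phi\|^2,\qquad\phi\in\mathcal D .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be a polynomial and $\psi\in\mathcal D$. For $B$ restricted to $\theta>1/n$, symmetry gives $\E(\phi,\psi)=-\int\Delta\phi\,\bar\psi\,d\mu$. By Taylor's formula, the mean of $\Delta\phi$ over $\varphi$ is at most $C\theta^2$ times a polynomial in $|v|,|v_*|$. Thus \eqref{adm} gives $|\E(\phi,\psi)|\le C\|\psi\|$ uniformly in $n$, which proves the first claim.

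For the second we use the theorem of Baranger and Mouhot \cite[Theorem~1.1]{BM}. It gives \eqref{gap} for product kernels whose kinetic factor is bounded below at infinity and whose angular factor is bounded below. In particular \eqref{gap} holds for $\mathbf 1_{\{g\ge g_0\}}\sin\theta\,d\theta$, and this kernel has $\lambda_l=\mathbf 1_{\{g\ge g_0\}}$. Laplace's integral formula gives, for $l\ge2$,
\[
|P_l(\cos\theta)|\le\frac1\pi\int_0^\pi(1-\sin^2\theta\sin^2\varphi)^{l/2}d\varphi\le1-\tfrac12\sin^2\theta .
\]
So a hard kernel has $\lambda_l\ge\Lambda/2\ge\frac c2\mathbf 1_{\{g\ge g_0\}}$ for some $g_0$, and \eqref{FH} yields \eqref{gap}.
\end{proof}

If $B$ is not hard we put $\lambda_*=0$, so that \eqref{gap} always holds.

\begin{lemma}\label{lem:weight}
Let $Y(v)$ be bounded and real, and let $\Re z+\lambda_*\ge\delta>0$. If $\phi$ is in the domain of $L$ and $(z+L+iY)\phi=\psi\in\HH_N$, then
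\[
(\Re z+\lambda_*)\|\phi\|_N\le C(\|\psi\|_N+\|\phi\|),
\]
where $C$ depends only on $B$, $N$ and $\delta$.
\end{lemma}

\begin{proof}
Let $w=\min(\la v\ra,n)^N$. We first check that multiplication by $w$, and likewise by $w^2$, preserves $\mathcal D$. We have $|w'-w|\le C_ng\sin\theta$. Moreover $w'\ne w$ forces $\min(|v|,|v'|)<n$, and then $|v|\le4(n+|v_*|)$ because $|v-v'|\le g/\sqrt2$. By \eqref{adm}, $\int|\phi|^2(w'-w)^2d\mu\le C_n\|\phi\|^2$, as required.

Expanding the products gives
\[
\Re D(\phi,w^2\phi)=D(w\phi,w\phi)-\frac12\int(w'-w)^2\Re(\phi\bar\phi')\,d\mu .
\]
Since $MM_*=(MM'M_*M_*')^{1/2}$, the inequality $2ab\le a^2+b^2$ and symmetry bound the last integral in absolute value by $\int\Gamma|w\phi|^2M\,dv$, where
\[
\Gamma(v)=\int\frac{(w'-w)^2}{ww'}\,(M_*M_*')^{1/2}\,\frac{d\varphi}{2\pi}\,B(g,d\theta)\,dv_* .
\]
Put $r=|v_*|+|v_*'|$. Conservation of momentum and energy gives $|v'-v|\le r$ and $||v'|^2-|v|^2|\le r|v'-v|$. Hence $t=|\log(w'/w)|$ satisfies
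\[
e^t\le(1+r)^N,\qquad t\le Nr(1+r)^2\la v\ra^{-2}g\sin\theta .
\]
Also $(w'-w)^2/(ww')\le t^2e^t$ and $(M_*M_*')^{1/2}\le e^{-r^2/8}$. Therefore, uniformly in $n$,
\[
\Gamma(v)\le C\la v\ra^{-4}\int g^2\Lambda(g)e^{-|v_*|^2/16}dv_*\le C\la v\ra^{-\beta}.
\]
Splitting into large and small $|v|$, we obtain $\int\Gamma|w\phi|^2M\,dv\le\delta\|w\phi\|^2+C\|\phi\|^2$.

By Lemma~\ref{lem:K}, both $K(\phi,w^2\phi)$ and $K(w\phi,w\phi)$ are $O(\|\phi\|^2)$. So is $\|(1-\Pi)(w\phi)\|^2$. With \eqref{gap} we conclude that
\[
\Re\E(\phi,w^2\phi)\ge(\lambda_*-\delta/2)\|w\phi\|^2-C\|\phi\|^2 .
\]
Now pair the equation with $w^2\phi$, take real parts, divide by $\|w\phi\|\ge\|\phi\|$, and let $n\to\infty$.
\end{proof}

\begin{thm}[Well-posedness]\label{thm:wp}
Let $R(z)=(z+L)^{-1}$ and $N\ge0$.
\begin{enumerate}
\item[(a)] As operators on $\HH_N$, $R(z)$ is holomorphic for $\Re z>0$, and $R(z)\Pi$ is holomorphic for $\Re z>-\lambda_*$. As $z\to+\infty$, the operators $zR(z)$ are bounded and converge strongly to the identity on $\HH_N$.
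\item[(b)] For $k\in\R$, $\Re z>0$ and $\psi\in\HH_\infty$, the equation $(z+L+ikX)\phi=\psi$ has a unique solution $\phi\in\HH_\infty$ in the domain of $L$. It satisfies $\|\phi\|\le\|\psi\|/\Re z$.
\end{enumerate}
\end{thm}

\begin{proof}
For $N=0$, (a) follows from the spectral theorem and \eqref{gap}. Lemma~\ref{lem:weight} transfers the bounds to $\HH_N$, and the resolvent identity gives holomorphy. For $\psi\in\HH_{N+1}$, the family $zR(z)\psi$ is bounded in $\HH_{N+1}$ and converges in $\HH_0$, hence in $\HH_N$. Such $\psi$ are dense in $\HH_N$.

In (b), pairing with $\phi$ gives the estimate and uniqueness. For existence, replace $kv_1$ by bounded truncations $Y_n$. The corresponding solutions $\phi_n$ are bounded in every $\HH_N$ by Lemma~\ref{lem:weight}, so $L\phi_n$ is bounded in $\HH_0$. A weak limit solves the equation.
\end{proof}

\section{Integral identity}\label{sec:id}

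\subsection{Expansion in the wave number}
Theorem~\ref{thm:wp}(b) defines the response functions \eqref{resp}. For $\Re z>0$ put
\[
c_m(z)=\la(R(z)X)^mR(z)e,e\ra .
\]
These functions are holomorphic, since $X$ maps $\HH_{N+1}$ to $\HH_N$. Substituting a partial sum of $\sum_m(-ik)^m(RX)^mRe$ into the equation and applying Theorem~\ref{thm:wp}(b) to the remainder, we find for every $n$ that
\begin{equation}\label{kexp}
\mathcal C_e(k,z,T)=\sum_{m<n}(-ik)^mc_m(z)+O(|k|^n).
\end{equation}

Now let $B$ be hard and $A=v_1v_2$. Since $\Pi A=A$, Theorem~\ref{thm:wp}(a) shows that
\begin{equation}\label{etadef}
\eta_l(z)=T^{-1}\la(R(z)\Pi X)^{2l}R(z)A,A\ra=\sum_{j\ge0}\eta_{jl}(T)z^j
\end{equation}
is holomorphic in $\Re z>-\lambda_*$. The Taylor series at $z=0$ defines the transport coefficients.

To see that these are the coefficients in \eqref{const}, take $a=e^{zt+ikx_1}$ in \eqref{lin} and work with formal power series in $k$. The solution is odd in $v_2$, so $\phi=uv_2/T+\Pi\phi$. Projecting the equation gives
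\[
zu+ik\sigma_{12}=1,\qquad(z+L+ik\Pi X)\Pi\phi=-iku\,A/T .
\]
We solve the second equation by iteration and pair with $A$. Odd powers of $X$ drop out by the reflection $v_1\mapsto-v_1$. This leaves $\sigma_{12}=-\sum_l(ik)^{2l+1}\eta_l(z)u$, which is \eqref{const}. The first equation then gives, for $e=v_2/\sqrt T$ and $\Re z>0$, the identity of formal series
\begin{equation}\label{mem}
\sum_{m\ge0}(-ik)^mc_m(z)=\Big(z+k^2\sum_{l\ge0}(ik)^{2l}\eta_l(z)\Big)^{-1}.
\end{equation}
By \eqref{kexp} and \eqref{mem}, the $\eta_{jl}$ can be read off the actual response by letting $k\to0$ and then $z\to0$.

\subsection{An integral identity}
The functions $c_m$ depend nonlinearly on $B$, but their first correction at infinity is linear.

\begin{prop}\label{prop:id}
For every admissible kernel and every $m\ge0$,
\[
\lim_{z\to+\infty}z\big(\la X^me,e\ra-z^{m+1}c_m(z)\big)=\sum_{i=0}^m\E(X^{m-i}e,X^ie).
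\]
\end{prop}

\begin{proof}
Let $J=zR(z)$, so that $z^{m+1}c_m=\la J(XJ)^me,e\ra$ and $z(1-J)=LJ$. We have the telescoping sum
\[
X^m-J(XJ)^m=\sum_{i=0}^mX^i(1-J)(XJ)^{m-i}.
\]
By Lemma~\ref{lem:gap}, the expression under the limit therefore equals
\[
\sum_{i=0}^m\la J(XJ)^{m-i}e,LX^ie\ra .
\]
By Theorem~\ref{thm:wp}(a), $J(XJ)^{m-i}e\to X^{m-i}e$ in $\HH_0$.
\end{proof}

\section{Recovery of the collision kernel}\label{sec:ker}

\begin{prop}\label{prop:tri}
Fix $e=1$ or $e=v_2/\sqrt T$. If two admissible kernels $B_1,B_2$ have the same $c_m(z)$ for all $m\ge0$, $z>0$ and $T\in\mathcal T$, then $B_1=B_2$.
\end{prop}

\begin{proof}
We show by induction on even $l\ge2$ that $\lambda_l^{(1)}=\lambda_l^{(2)}$ almost everywhere. Suppose this holds for all smaller even indices. Let $d\in\{0,1\}$ be the degree of $e$, and take $m=2(l-d)$. By Proposition~\ref{prop:id},
\[
\sum_{i=0}^m(\E_1-\E_2)(X^{m-i}e,X^ie)=0,\qquad T\in\mathcal T .
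\]
For a polynomial $\phi$, the components $\Phi_{l'}$ vanish when $l'>\deg\phi$. If $i\ne l-d$, one of the two arguments has degree less than $l$. That term vanishes by \eqref{FH} and the induction hypothesis.

In the remaining term both arguments equal $\phi=X^{l-d}e$, a monomial of degree $l$, and only $\Phi_l$ contributes. We have $\Phi_l=2(g/2)^lY_l(\omega)$, where $Y_l$ is the component of degree $l$ of $\phi|_{\mathbb S^2}$. It is nonzero because $|v|^2$ does not divide $\phi$. Consequently
\[
\int_0^\infty\big(\lambda^{(1)}_l(g)-\lambda^{(2)}_l(g)\big)g^{2l+2}e^{-g^2/4T}dg=0,\qquad T\in\mathcal T .
\]
Since $\lambda_l\le C_l\Lambda$, this integral is holomorphic in $1/T$ in the right half-plane. It therefore vanishes identically. Injectivity of the Laplace transform completes the induction.

Finally, $(1-P_l(\cos\theta))/\sin^2\theta$ is a polynomial in $\cos^2\theta$ of exact degree $l/2-1$. So for almost every $g$, the finite measures $\sin^2\theta\,B_j(g,d\theta)$, $j=1,2$, agree on all polynomials in $\cos^2\theta$. They are equal by the Weierstrass theorem.
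\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resp}]
By \eqref{kexp}, the two kernels have the same $c_m(z)$ on an interval, and hence for all $\Re z>0$. Proposition~\ref{prop:tri} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coef}]
Fix $T\in\mathcal T$. The functions $\eta_l$ of the two kernels are holomorphic in a common half-plane containing $0$, and they have the same Taylor series there. They therefore agree for $\Re z>0$. By \eqref{mem} the functions $c_m$ agree as well, and Proposition~\ref{prop:tri} gives the first assertion.

For the second, take an even $n>2N+2$ and set
\[
B_1=\sin\theta\,d\theta,\qquad B_2=\big(1+\tfrac12P_n(\cos\theta)\big)\sin\theta\,d\theta .
\]
By orthogonality, both kernels have $\lambda_l=1$ for all even $l\ge2$ with $l\ne n$. By \eqref{FH}, $L_1=L_2$ on polynomials of degree less than $n$. Moreover, $L_1\phi$ is the integral against $M_*\,dv_*$ of $\phi+\phi_*$ minus the spherical mean of $\Phi$. For a polynomial $\phi$, that mean is a polynomial in $G$ and $g^2$, so $L_1$ does not increase degrees. Thus, for $\Re z>0$, the two resolvents preserve the polynomials of each degree less than $n$ and agree on them. Formula \eqref{etadef} involves only degrees up to $2l+2$, so the functions $\eta_l$ agree for $l\le N$.
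\end{proof}

\section{Recovery of the intermolecular potential}\label{sec:pot}

\subsection{Two high-energy limits}
We write $V(r)=U(r^2)$, $x=b^2$, $\eps=1/E=4/g^2$ and $\kappa=p/2>1$. After lowering $q$, we may assume that $\gamma=q/2\in(\frac12,1)$. For $j=0,1,2$, condition \eqref{class} gives
\begin{equation}\label{U}
U^{(j)}(s)\sim(cs^{-\kappa})^{(j)}\quad(s\to0),\qquad|U^{(j)}(s)|\le C(s^{-\kappa-j}+s^{-\gamma-j}).
\end{equation}
Put
\[
\I[h](x)=\int_x^\infty\frac{h'(\rho)}{\sqrt{\rho-x}}\,d\rho .
\]
Following Firsov \cite{Fir}, we use $\rho=s(1-\eps U(s))$ as the variable of integration in \eqref{chi}. Suppose this function has positive derivative from the turning point on, and let $S(\rho)$ be its inverse. Since $\I[\log\rho]=\pi/\sqrt x$, we get
\begin{equation}\label{firsov}
\chi=\pi-\sqrt x\,\I[\log S](x)=\sqrt x\,\I[\log(1-\eps U(S))](x).
\end{equation}
The function $(sU)'$ is negative near $0$ and bounded elsewhere. So for small $\eps$ we have $d\rho/ds\ge\frac12$ everywhere, and \eqref{firsov} holds for all $x>0$.

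The first limit concerns small angles. Let $\Theta(x)=-\sqrt x\,\I[U](x)$.

\begin{lemma}\label{lem:small}
The kernel $B_V$ is admissible. For all but countably many $t>0$,
\[
\lim_{g\to\infty}(\pi g)^{-1}B_V\big(g,(\eps t,\pi/2]\big)=|\{x>0:|\Theta(x)|>t\}| .
\]
The function $\Theta$ is continuous, and it is $O(x^{-\gamma})$ at infinity. Near $0$ it is strictly decreasing, and $\Theta(0+)=+\infty$.
\end{lemma}

\begin{proof}
Let $s_1=C_1(1+\eps^{1/\gamma})$ with $C_1$ large. For $s\ge s_1$ we have $\eps(|U|+|sU'|)\le\frac12$. Hence \eqref{firsov} applies for $x\ge2s_1$ and gives $|\chi|\le C\eps x^{-\gamma}$. As $2\gamma>1$,
\[
\Lambda(g)=\pi g\int_0^\infty\sin^2\chi\,dx\le Cg\,s_1\le C(g+g^{1-2/\gamma}).
\]
This is \eqref{adm}, because $1-2/\gamma>-3$.

For fixed $x$, dominated convergence in \eqref{firsov} gives $\chi/\eps\to\Theta(x)$ as $\eps\to0$. The sets $\{x:\arcsin|\sin\chi|>\eps t\}$ stay in a bounded interval by the estimate above. Their measures thus converge whenever $\{|\Theta|=t\}$ is a null set.

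Finally, $\Theta(x)=-x\int_1^\infty U'(xt)(t-1)^{-1/2}dt$. By \eqref{U} and dominated convergence, $x^\kappa\Theta(x)\to C_0>0$ and $x^{\kappa+1}\Theta'(x)\to-\kappa C_0$ as $x\to0$. The same formula gives continuity and the bound at infinity.
\end{proof}

The second limit concerns the core. Put $\ell=(c\eps)^{1/\kappa}$ and $U_\eps(s)=\eps U(\ell s)$. For small $\eps$, let $S_\eps:\R\to(0,\infty)$ be the inverse of $s(1-U_\eps(s))$, and let $S_0$ be the inverse of $s-s^{1-\kappa}$. Then
\[
\chi_\eps(x)=\pi-\sqrt x\,\I[\log S_\eps](x)
\]
is the deflection angle at $b^2=\ell x$. For $\eps=0$ the same formula defines $\chi_0$, the deflection angle of $r^{-p}$ at unit energy.

\begin{lemma}\label{lem:core}
As $\eps\to0$, $S_\eps\to S_0$ in $C^2_{\rm loc}$ and $\chi_\eps\to\chi_0$ pointwise. Uniformly for small $\eps$, $\rho\ge0$ and $x>0$,
\begin{equation}\label{Sb}
S_\eps\asymp1+\rho,\qquad S_\eps'\asymp1,\qquad|S_\eps''|\le C(1+\rho)^{-1},
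\end{equation}
\begin{equation}\label{loc}
0<\pi-\chi_\eps(x)\le C\sqrt x,\qquad|\chi_\eps(x)|\le Cx^{-\gamma}\ \text{ for }x\ge C .
\end{equation}
The map $\chi_0$ is a decreasing diffeomorphism from $(0,\infty)$ onto $(0,\pi)$. If $p\ge4$, then $B_V$ is hard.
\end{lemma}

\begin{proof}
By \eqref{U}, $U_\eps\to s^{-\kappa}$ in $C^2_{\rm loc}$, and $|U_\eps^{(j)}(s)|\le Cs^{-\gamma-j}$ for $s\ge\frac12$. The derivative of $s(1-U_\eps)$ is at least $\frac12$, and $S_\eps(0)\to1$. This gives \eqref{Sb} and the convergence of $S_\eps$. The two formulas in \eqref{firsov} then give \eqref{loc}, and dominated convergence gives $\chi_\eps\to\chi_0$.

The substitution $t=r_0/r$ in \eqref{chi} yields
\[
\pi-\chi_0(x)=2\int_0^1\Big(1-t^2+\frac{S_0(x)^{1-\kappa}}{x}(1-t^p)\Big)^{-1/2}dt .
\]
The factor $S_0^{1-\kappa}/x$ decreases from $\infty$ to $0$ with negative derivative, which proves the claim about $\chi_0$. By Fatou's lemma, $\Lambda(g)=\pi g\ell\int\sin^2\chi_\eps\,dx\ge c'g^{1-4/p}$ for large $g$.
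\end{proof}

\subsection{A rigidity property of the core}
Fix an integer $n\ge0$ and put $d=S_0^nS_0'$. Let $q_n(\rho,x)$ be the Taylor polynomial at $x=0$, of degree less than $n$, of $(\rho-x)^{-1/2}$; for $n=0$ it is zero. Define
\begin{equation}\label{fstar}
H(\rho,x)=\frac{\mathbf 1_{\{\rho>x\}}}{\sqrt{\rho-x}}-\mathbf 1_{\{\rho>1\}}q_n(\rho,x),\qquad f_*(x)=\int_0^\infty d'(\rho)H(\rho,x)\,d\rho .
\end{equation}
The integral converges, since $d'=O(\rho^{n-1})$ and $H=O(\rho^{-n-1/2})$ at infinity. The function $f_*$ will describe how $\chi_0$ changes when a term $s^n$ is added to the potential. The next result says that the identification of $\chi$ with $\pi-\chi$ cannot hide this change.

\begin{prop}\label{prop:rigid}
Let $f=\alpha f_*+Q$, where $\alpha\in\R$ and $Q$ is a polynomial of degree less than $n$. Define $h$ on $(0,\pi)$ by
\[
h(\chi_0(x))=\sqrt x\,f(x)/\chi_0'(x).
\]
If $h(\theta)=h(\pi-\theta)$ for all $\theta$, then $\alpha=0$ and $Q=0$.
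\end{prop}

\begin{proof}
\noindent{\bf Step 1: Periodic continuation of $h$.}
The function $S_0$ is real-analytic on $\R$. For large $\rho$ it equals $\rho\,\Sigma(\rho^{-\kappa})$, where $\Sigma$ is the holomorphic solution of $\Sigma(y)=1+y\Sigma(y)^{1-\kappa}$ near $y=0$. Differentiating \eqref{fstar} and integrating by parts gives
\[
f_*^{(n)}(x)=\int_0^\infty d^{(n+1)}(x+u)\,u^{-1/2}du .
\]
It follows that $f$ and $I:=\I[\log S_0]$ are real-analytic in a neighborhood of $[0,\infty)$.

At $\theta=\chi_0(x)$ we have
\[
(\pi-\theta)^2=xI(x)^2,\qquad h(\theta)=-\frac{2xf(x)}{I(x)+2xI'(x)},
\]
and $I(0)>0$. So near $\theta=\pi$, the function $h$ is analytic in $(\pi-\theta)^2$ and vanishes at $\pi$. By the assumed symmetry, it is also analytic and even near $0$. Hence $h$ extends to a real-analytic $\pi$-periodic function on $\R$, with
\begin{equation}\label{zeros}
h(j\pi)=0,\qquad j\in\mathbb Z .
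\end{equation}

\noindent{\bf Step 2: Series at infinity.}
Lagrange's inversion formula for $S_0=\rho+S_0^{1-\kappa}$ gives, for large $\rho$ and $\nu\in\{-1,n\}$,
\[
S_0^\nu S_0'=\sum_{m\ge0}\frac1{m!}\p_\rho^m\rho^{\nu-m(\kappa-1)} .
\]
We integrate term by term, using
\[
\int_0^\infty(x+u)^{-a}u^{-1/2}du=\sqrt\pi\,\frac{\Gamma(a-1/2)}{\Gamma(a)}\,x^{1/2-a},\qquad a>\tfrac12 .
\]
With $w=-x^{-\kappa}$, we obtain for large $x$
\begin{equation}\label{series}
\chi_0(x)=-\sum_{m\ge1}b_mw^m,\qquad f_*^{(n)}(x)=(-1)^{n+1}x^{-1/2}\sum_{m\ge1}b_mp_mw^m,
\end{equation}
where
\[
b_m=\frac{\sqrt\pi\,\Gamma(m\kappa+1/2)}{m!\,\Gamma(m\kappa-m+1)}>0,\qquad p_m=\prod_{i=0}^n\big(m(\kappa-1)-i\big).
\]
The first series is the classical expansion of the deflection angle \cite{LeL}. By Stirling's formula,
\begin{equation}\label{stir}
b_m\sim\frac{w_*^{-m}}{m\sqrt{2(\kappa-1)}},\qquad w_*=\frac{(\kappa-1)^{\kappa-1}}{\kappa^\kappa}.
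\end{equation}

By Step 1, there is a power series, convergent near $w=0$, such that
\begin{equation}\label{key}
h\Big(-\sum_{m\ge1}b_mw^m\Big)\cdot\kappa\sum_{m\ge1}mb_mw^m=\sum_{m\ge1}e_mw^m .
\end{equation}
For large $x$ the left side is $h(\chi_0)\,x\chi_0'=x^{3/2}f(x)$. In particular $f(x)\to0$ at infinity. If $\alpha=0$, this forces $Q=0$ and we are done.

Suppose that $\alpha\ne0$. Differentiate $f=x^{-3/2}\sum e_mw^m$ a total of $n$ times and compare with \eqref{series}. Since $p_m\ne0$ for large $m$, the exponents can match only if $n+1=t\kappa$ for a positive integer $t$. In that case
\[
e_m=(-1)^{t+1}\alpha\,\frac{b_{m+t}\,p_{m+t}}{\prod_{i=0}^{n-1}(m\kappa+\frac32+i)} .
\]
By \eqref{stir}, the quotient $e_m/(mb_m)$ therefore has a finite nonzero limit $e_\infty$.

\noindent{\bf Step 3: Continuation to an attractive core.}
All the series in \eqref{key} converge for $|w|<w_*$, and $h$ is real-analytic on $\R$. So \eqref{key} holds for $0<w<w_*$. These values of $w$ correspond to the potential $-r^{-p}$, and $w_*$ is the threshold of orbiting.

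As $w\uparrow w_*$, \eqref{stir} shows that $\theta=-\sum b_mw^m$ decreases to $-\infty$ and that $\sum mb_mw^m\to\infty$. The coefficients $mb_m$ are positive, so
\[
h(\theta)=\frac{\sum e_mw^m}{\kappa\sum mb_mw^m}\longrightarrow\frac{e_\infty}\kappa\ne0\qquad\text{as }\theta\to-\infty .
\]
This contradicts \eqref{zeros}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pot}}
The first assertion is contained in Lemmas~\ref{lem:small} and~\ref{lem:core}. For the second, suppose that $W=U_1-U_2$ is not identically zero. All limits $\eps\to0$ below are taken along the sequence on which the kernels agree.

\medskip
\noindent{\bf Step 1: The difference is analytic at the origin.}
By Lemma~\ref{lem:small}, $|\Theta_1|$ and $|\Theta_2|$ have the same distribution function. For large $t$, the set $\{|\Theta_j|>t\}$ is an interval starting at $0$ on which $\Theta_j$ is strictly decreasing. Hence $\Theta_1=\Theta_2$ on some interval $(0,x_1)$.

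Abel's inversion formula reads $\pi U(s)=\int_s^\infty\Theta(x)(x(x-s))^{-1/2}dx$. As in the interior problem of tomography \cite{Nat}, it gives
\[
W(s)=\frac1\pi\int_{x_1}^\infty\frac{\Theta_1(x)-\Theta_2(x)}{\sqrt{1-s/x}}\,\frac{dx}x,\qquad0<s<x_1 .
\]
Thus $W$ extends analytically to $s=0$. In particular $V_1$ and $V_2$ have the same $c$ and $p$, and we may take the same $\gamma$ for both.

The Taylor coefficients of $W$ are nonzero multiples of $\int_{x_1}^\infty(\Theta_1-\Theta_2)x^{-1-j}dx$, $j\ge0$. If they all vanished, the Weierstrass theorem in the variable $1/x$ would give $\Theta_1\equiv\Theta_2$, and so $W\equiv0$. Therefore, for some integer $n\ge0$,
\[
W(s)=a_0s^n+O(s^{n+1}),\qquad a_0\ne0 .
\]

\noindent{\bf Step 2: Blow-up at the core.}
Put $W_\eps(s)=\ell^{-n}W(\ell s)$ and $\tau=\eps\ell^n$, so that $U_{1,\eps}-U_{2,\eps}=\tau W_\eps$. By Step 1 and \eqref{U},
\[
W_\eps\to a_0s^n\ \text{ in }C^1_{\rm loc},\qquad|W_\eps|+|sW_\eps'|\le Cs^n .
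\]
For $0\le t\le1$, let $S_\eps^t$ be the function $S_\eps$ for the potential $tU_1+(1-t)U_2$. Lemma~\ref{lem:core} holds uniformly in $t$. Differentiating the equation that defines $S_\eps^t$ gives $\p_t\log S^t_\eps=\tau W_\eps(S^t_\eps)(S^t_\eps)'$. Hence
\[
\chi_{2,\eps}-\chi_{1,\eps}=\tau\sqrt x\,\I[d_\eps],\qquad
d_\eps:=\frac{\log S^1_\eps-\log S^0_\eps}\tau=\int_0^1W_\eps(S_\eps^t)\,(S^t_\eps)'\,dt .
\]
By \eqref{Sb}, we have $|d_\eps'|\le C(1+\rho)^{n-1}$ for $\rho\ge0$, and $d_\eps'\to a_0d'$ pointwise.

For fixed $\eps$ we also have $d_\eps'=O(1/\rho)$. So $Q_\eps(x)=\int_1^\infty d_\eps'(\rho)q_n(\rho,x)\,d\rho$ is a well-defined polynomial of degree less than $n$. By dominated convergence,
\[
\I[d_\eps](x)-Q_\eps(x)=\int_0^\infty d_\eps'(\rho)H(\rho,x)\,d\rho\longrightarrow a_0f_*(x),
\]
and the left side is uniformly bounded on compact subsets of $(0,\infty)$.

Let $N_\eps=1+|Q_\eps|$, with any fixed norm on these polynomials. Along a subsequence,
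\begin{equation}\label{limit}
\frac{\chi_{2,\eps}(x)-\chi_{1,\eps}(x)}{\tau N_\eps}\longrightarrow\sqrt x\,f(x),\qquad f=\alpha f_*+Q,
\end{equation}
pointwise and boundedly on compact sets. Here $\alpha=\lim a_0/N_\eps$ and $Q=\lim Q_\eps/N_\eps$. If $\alpha=0$ then $|Q|=1$, so $(\alpha,Q)\ne(0,0)$.

\medskip
\noindent{\bf Step 3: Use of the equality of the kernels.}
Let $\psi\in C_c^\infty((0,\pi))$ satisfy $\psi(\pi-\theta)=\psi(\theta)$, and extend it with period $\pi$. Then $\psi(\chi)=\psi(\arcsin|\sin\chi|)$, so the equality of the kernels gives
\[
\int_0^\infty\big(\psi(\chi_{2,\eps})-\psi(\chi_{1,\eps})\big)\,dx=0 .
\]
By \eqref{loc}, the integrand is supported in a compact subset of $(0,\infty)$ that does not depend on $\eps$. Divide by $\tau N_\eps$ and use \eqref{limit} together with $\chi_{j,\eps}\to\chi_0$. With $h$ as in Proposition~\ref{prop:rigid}, we obtain
\[
0=\int_0^\infty\psi'(\chi_0(x))\sqrt x\,f(x)\,dx=-\int_0^{\pi/2}\psi'(\theta)\big(h(\theta)-h(\pi-\theta)\big)\,d\theta .
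\]
Every function in $C_c^\infty((0,\pi/2))$ is the restriction of such a $\psi'$. Hence $h(\theta)=h(\pi-\theta)$, and Proposition~\ref{prop:rigid} gives $(\alpha,Q)=(0,0)$. This contradiction shows that $V_1=V_2$. \qed

\end{document}
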